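\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\renewcommand{\O}{\mathcal O}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathfrak F}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\bH}{\mathbf H}
\newcommand{\bD}{\mathbf D}
\newcommand{\bP}{\mathbf P}
\newcommand{\dd}{\mathrm d}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\fp}{\operatorname{f.p.}}

\title{Derivation of the action principle for\\ operator products from locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
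Holland and Hollands found a finite formula for the derivative of operator product expansion (OPE) coefficients with respect to the coupling of perturbative $\varphi^4$-theory, and conjectured that it holds non-perturbatively. We prove, in an axiomatic setting and in any dimension $d\ge2$, that a formula of this kind governs \emph{every} deformation of a quantum field theory. The theory need not be conformal. It is given by amplitudes on Riemannian manifolds which obey Segal's gluing law. We assume that it has an ultraviolet fixed point whose states are generated by local operators, and that the amplitudes and their first variations grow at most exponentially with the volume. No Lagrangian, perturbing operator or interface is assumed. We construct a local field of dimension at most $d$ whose subtracted, absolutely convergent integral is the variation of all correlation functions on a flat torus. For scale invariant deformations this field is a marginal scalar, and the OPE coefficients obey the Holland--Hollands equation. The proof uses surgery to turn two copies of the theory into a lattice model, and then controls the renormalization group flow of that model.
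\end{abstract}

\section{Introduction}

In Euclidean quantum field theory, a product of local fields at nearby points has an expansion in local fields at one of these points,
\begin{equation}
\O_{A_1}(x_1)\cdots\O_{A_n}(x_n)\sim\sum_B\C^B_{A_1\dots A_n}(x_1,\dots,x_n)\,\O_B(x_n).
\end{equation}
This is Wilson's \emph{operator product expansion} (OPE) \cite{Wilson}. Its coefficients do not depend on the state, and Hollands and Wald have proposed to regard them as the definition of the theory, see \cite{HW}.

The dependence of the coefficients on a coupling constant $g$ should then be expressible through the coefficients alone. Holland and Hollands \cite{HH} found such an expression for $\varphi^4_4$. The derivative $\partial_g\C$ is the integral of the coefficient with one more factor $\varphi^4(y)$, minus products of coefficients which cancel its divergences. They proved this to all orders of perturbation theory, conjectured that it holds non-perturbatively, and suggested that it belongs to a deformation theory of the OPE algebra. The formula is a finite version of Schwinger's action principle \cite{Schwinger}, with antecedents in \cite{RSZ,GM}. It has been extended, order by order, to gauge theories \cite{FH} and to curved space \cite{Froeb}. Beyond perturbation theory it has been adopted as a postulate, which leads to differential equations for conformal data \cite{Hollands,Behan}.

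Outside perturbation theory there is a prior question. A family of theories need not come with a Lagrangian, so it is not clear that there is any field to integrate. For conformal field theories (CFTs) this is the question whether a conformal manifold implies a marginal operator \cite{ST,KKMO}. The strongest published answer known to us is that of Komatsu, Kusuki, Meineri and Ooguri \cite{KKMO}. They obtain the operator in two dimensions, assuming that nearby theories are joined by conformal interfaces with suitable properties. They announce an extension to higher dimensions, and pose the problem of removing the interface assumption.

In this paper we derive both the field and the formula from the gluing law for amplitudes \cite{Segal,KS}. Our assumptions, stated in section \ref{sec:frame}, are (A1) the existence of an ultraviolet fixed point, (A2) a volume bound, and (A3) that local operators generate the states of the fixed point. We write $[A]$ for the dimension of $\O_A$, and $\langle\cdots\rangle$ for unnormalized correlation functions on the flat torus $T=\mathbb R^d/\mathbb Z^d$, whose side is our unit of length.

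\begin{thm}[Action principle]\label{thm1}
Let $d\ge2$, and consider a first order deformation of a theory, satisfying \textup{(A1)--(A3)}. There exist a local field $\V$ of dimension at most $d$, and a basis $\O_A$ of the fields of the deformed theory, such that for all $n\ge0$ and all distinct $x_1,\dots,x_n\in T$
\begin{equation}\label{eq:thm1}
\begin{split}
\partial_g\Big\langle\prod_i\O_{A_i}(x_i)\Big\rangle=-\int_T\dd^dy\,\bigg[&\Big\langle\V(y)\prod_i\O_{A_i}(x_i)\Big\rangle\\
&-\sum_{i=1}^n\sum_{[C]\le[A_i]}\C^C_{\V A_i}(y,x_i)\Big\langle\O_C(x_i)\prod_{k\ne i}\O_{A_k}(x_k)\Big\rangle\bigg].
\end{split}
\end{equation}
Here $\C^C_{\V A}(y,x)$ is set to zero when $|y-x|$ exceeds a fixed length $\ell_A$. The integral converges absolutely.
\end{thm}

\begin{thm}[OPE deformation]\label{thm2}
If in addition the deformed theory is scale invariant, then there are a scalar primary field $\V$ of dimension exactly $d$ and a basis of fields such that
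\begin{equation}\label{eq:thm2}
\begin{split}
\partial_g\C^B_{A_1\dots A_n}(\vec x)=-\int_{\mathbb R^d}\dd^dy\,\bigg[\C^B_{\V A_1\dots A_n}(y,\vec x)&-\sum_{i=1}^n\ \sideset{}{'}\sum_{[C]\le[A_i]}\C^C_{\V A_i}(y,x_i)\,\C^B_{A_1\dots C\dots A_n}(\vec x)\\
&-\sideset{}{'}\sum_{[C]\le[B]}\C^C_{A_1\dots A_n}(\vec x)\,\C^B_{\V C}(y,x_n)\bigg].
\end{split}
\end{equation}
In the first sum $C$ replaces $A_i$. The primes mean that terms with $[C]=[A_i]$ are kept only for $|y-x_i|<1$, and terms with $[C]=[B]$ only for $|y-x_n|>1$. The integral converges absolutely.
\end{thm}

Some comments on these statements are in order.
\begin{description}
\item[No perturbation theory:] The theory being deformed may be strongly coupled, massive or conformal. For a differentiable family, the theorems apply at each value of the coupling at which the assumptions hold. Equation \eqref{eq:thm2} is the formula of \cite{HH}, with a unit length in place of the inverse mass.

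\item[Deformation theory:] The field $\V$ is part of the conclusion. Hence there are no deformations of correlation functions on $T$ other than those generated by a finite dimensional space of fields. A CFT in our class without marginal operators has a rigid OPE (corollary \ref{cor}).

\item[Role of curved space:] Consistency of the OPE in flat space cannot suffice. The Virasoro vacuum algebras with $c>1$ form a continuous family of unitary OPE algebras without any marginal field. Our proof uses amplitudes on manifolds of complicated topology.

\item[Scope:] The theorems are axiomatic, and we do not verify the assumptions for any model. We expect them to hold for compact unitary CFTs in two dimensions, for the critical Ising and $O(N)$ models in three, and for the relevant perturbations of these. They exclude fixed points with higher-form symmetries or with flat directions. The massless free scalar has a flat direction, so we make no claim about $\varphi^4_4$ itself.
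\end{description}

The difficulty is the following. The gluing law lets us distribute $\partial_g$ over the pieces of a manifold cut along \emph{closed} hypersurfaces, but flat space cannot be cut into small pieces in this way. We therefore take two copies of space and join them along a lattice of cells of codimension two. The result can be cut into small pieces, so it defines a lattice model. By inserting suitable vectors we make this model a small perturbation of two decoupled copies of the theory. We then build the lattice model from the \emph{undeformed} amplitudes, but view it as a perturbation of the \emph{deformed} theory. The renormalization group reduces this perturbation to the integral of a local field. Since the lattice model does not depend on $g$, that integral must cancel the deformation.

Several ingredients have precedents. Lattice models have been built from two-dimensional CFTs by cutting holes \cite{BR}. Teleman \cite{Teleman} classified semisimple two-dimensional field theories by adding handles which can be undone. The polymer formalism, with its contraction of large sets, goes back to Brydges and Yau \cite{BY}.

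Section \ref{sec:frame} sets up the framework. Theorem \ref{thm1} is proved in section \ref{sec:proof}, and theorem \ref{thm2} in section \ref{sec:cft}. The proofs of four technical lemmas are collected in appendix \ref{app}.

\paragraph{Notation and conventions:}
Manifolds are compact, oriented, Riemannian and $d$-dimensional. $M^\op$ is $M$ with the opposite orientation, and $aM$ is $M$ with all lengths multiplied by $a$. A class of manifolds has \emph{bounded geometry} if it has uniform lower bounds on the injectivity radius and on the width of a normal collar of the boundary, and uniform upper bounds on the curvature, the second fundamental form of the boundary, and each of their covariant derivatives. We treat $g$ as an infinitesimal, $g^2=0$, and $\partial_g$ extracts the coefficient of $g$. Constants $C$ may change from line to line, but never depend on the lattice spacing.

\section{The functorial framework}\label{sec:frame}

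\subsection{Amplitudes and their deformations}

We use a Hilbert space version of the axioms of \cite{Segal,KS}. The metric of a manifold is given on a germ of a two-sided collar of its boundary. A \emph{theory} assigns a separable Hilbert space $H(\Sigma)$ to each such germ $\Sigma$ with a chosen side, and a vector
\[
Z(M)\in H(\partial M)
\]
to each manifold $M$. Changing the side dualizes $H(\Sigma)$, and disjoint unions go to tensor products. Orientation preserving isometries act unitarily and preserve $Z$. When two manifolds are glued along some of their boundary components, their amplitudes are contracted. In particular, $Z(M)$ is a Hilbert--Schmidt operator for any division of $\partial M$ into incoming and outgoing parts. We assume that amplitudes depend continuously on the positions of round boundary spheres in flat regions. We also assume $Z(T)\ne0$, as is the case for unitary theories.

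A \emph{deformation} is a second assignment $Z'(M)\in H(\partial M)$ such that $Z+gZ'$ obeys the same rules. That is, $Z'$ obeys the Leibniz rule under gluing. The derivative of a differentiable family of theories, in a trivialization of its Hilbert spaces, is an example.

\subsection{Assumptions}

As part of the data, the Hilbert spaces of $\Sigma$ and $a\Sigma$ are identified for all $a>0$. The theory at scale $a$ is
\[
(Z_a+gZ_a')(M)=e^{w_a(M)}\,(Z+gZ')(aM).
\]
The numbers $w_a(M)$ allow us to remove a scale anomaly, and may depend on $g$. They are required to be isometry invariant, additive under gluing, and zero for flat $M$. Let $H$ be the Hilbert space of a round sphere in flat space.

\begin{description}
\item[(A1) Ultraviolet fixed point:] For each $M$, $Z_a(M)$ converges in norm to a limit $Z_0(M)$ as $a\to0$. The limit has the radial quantization of a unitary CFT. Namely, the flat region between a sphere of radius $r$ about $y$ and an enclosing sphere of radius $r'$ about $0$ acts on $H$ by
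\[
r'^{-D}\,e^{y\cdot P}\,r^{D}.
\]
Here $D\ge0$ is self-adjoint with compact resolvent, each $P_\mu$ raises its eigenvalues by one, and the formula is read between eigenspaces of $D$.

\item[(A2) Stability:] For each class of bounded geometry there is a constant $C$ with
\[
\|Z_a(M)\|+\|Z_a'(M)\|\le e^{C\operatorname{vol}M}\qquad(0<a\le1)
\]
for all $M$ in the class.

\item[(A3) Completeness:] If $W$ is connected and $u$ is a ball in its interior, then the operator $Z_0(W\setminus u):H(\partial u)\to H(\partial W)$ has dense range.
\end{description}

No rate of convergence is required in (A1), so logarithmic running is allowed. Assumption (A2) bounds only the size of $Z'$, and says nothing about where the deformation acts. Assumption (A3) is a Reeh--Schlieder property.

\subsection{Local fields and OPE coefficients}

Let $U(r',r):H\to H$ be the amplitude of the flat annulus with radii $r<r'$. A \emph{field} is a family of vectors $\O(r)\in H$, defined for small $r$, with $U(r',r)\O(r)=\O(r')$. It has \emph{dimension at most $\Delta$} if $\|\O(r)\|=O(r^{-\Delta-\kappa})$ for every $\kappa>0$. Let $\F_\Delta$ be the space of such fields. Fields of the deformed theory are defined in the same way, using $U+gU'$. The identity field is given by the amplitudes of balls.

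To form $\langle\prod_i\O_i(x_i)\rangle$, remove small balls of radius $r$ about the $x_i$ from $T$ and contract the amplitude with the vectors $\O_i(r)$. The result does not depend on $r$.

\begin{lemma}\label{lem:fields}
Let $\Delta\ge0$. The dimension of $\F_\Delta$ is the number of eigenvalues of $D$ in $[0,\Delta]$. Each element of $\F_\Delta$ extends to a field of the deformed theory of dimension at most $\Delta$. There are $\gamma,r_\Delta>0$ and linear maps $p_\Delta(r):H\to\F_\Delta$ with $p_\Delta(r')U(r',r)=p_\Delta(r)$ such that, for all $\kappa>0$ and $2r\le r'\le r_\Delta$,
\begin{align}
\|U(r',r)\psi-(p_\Delta(r)\psi)(r')\|&\le C\,(r/r')^{\Delta+\gamma}\|\psi\|,\label{f1}\\
\|(p_\Delta(r')\psi)(r)\|&\le C_\kappa\,(r'/r)^{\Delta+\kappa}\|\psi\|,\label{f2}\\
\|U(r',r)\|&\le C_\kappa\,(r'/r)^{\kappa}.\label{f3}
\end{align}
\end{lemma}

Choose a basis $\O_A$ adapted to the filtration by the spaces $\F_\Delta$. For $|y-x|\le\ell_A:=r_{[A]}/4$, the product $\V(y)\O_A(x)$ defines a vector on a sphere about $x$. We define the OPE coefficients in \eqref{eq:thm1} by
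\[
p_{[A]}\big(\V(y)\O_A(x)\big)=\sum_{[C]\le[A]}\C^C_{\V A}(y,x)\,\O_C .
\]
More generally, let any vector $\xi$ be inserted on the sphere of radius $|y-x|/4$ about $y$. By (A2), the product $\xi(y)\O_A(x)$ has norm at most $C\|\xi\|\,|y-x|^{-[A]-\kappa}$ on the sphere of radius $2|y-x|$ about $x$. So \eqref{f1} gives, for $y$ near $x$ and any spectator fields at other fixed points,
\begin{equation}\label{rem}
\Big|\big\langle\xi(y)\O_A(x)\cdots\big\rangle-\big\langle p_{[A]}\big(\xi(y)\O_A(x)\big)(x)\cdots\big\rangle\Big|\le C\,\|\xi\|\,|y-x|^{\gamma-\kappa}.
\end{equation}
For $\V\in\F_d$, the integrand of \eqref{eq:thm1} is therefore $O(|y-x_i|^{-d+\gamma-2\kappa})$ near $x_i$, and the integral converges absolutely.

\section{Derivation of the action principle}\label{sec:proof}

Most of this section concerns the \emph{doubled} theory, whose amplitude on $M$ is that of $M\sqcup M^\op$. Its state space on a sphere is $\bH=H\otimes H$, with generators $\bD$ and $\bP$ at the fixed point. We write $\bH_{<E}$ for the spectral subspace $\bD<E$, and $\lla\cdots\rra$ for amplitudes on $T\sqcup T^\op$.

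\subsection{Polymer gases and their renormalization}\label{sec:poly}

Fix a large odd integer $L$, depending only on $d$, and let $a=L^{-N}$. In units of $a$, the torus is tiled by closed unit cubes centred at the integer points $b$. The \emph{star} $b^*$ is the cube of side $3$ centred at $b$. A \emph{polymer} $X$ is a connected union of stars, and $|X|$ is the number of its unit cubes.

We smooth $X$ to $X^+=\{1_X*\chi\ge\theta\}$. Here $\chi\ge0$ is a bump function supported in the ball of radius $1/4$ and positive at $0$. The number $\theta>0$ is small, and is a regular value for each of the finitely many local configurations of cubes. Then $X^+$ is a neighbourhood of $X$ with bounded geometry, and disjoint polymers have separated smoothings.

An \emph{activity} $K$ assigns to each polymer a vector $K(X)$ in the state space of the doubled theory on $\partial X^+$. Its \emph{gas} and its norm are
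\[
\Xi_a(K)=\sum_{\{X_1,\dots,X_k\}\ \mathrm{disjoint}}\lla K(X_1)\cdots K(X_k)\rra,\qquad \|K\|=\sup_X\,\Gamma^{|X|}\,\|K(X)\|.
\]
In each term the sets $X_i^+$ are removed from both sheets and the vectors are glued in. The empty family is included. The weight $\Gamma$ will be chosen large.

A \emph{block} is a cube of side $L$ centred at a point of $L\mathbb Z^d$. The blocks are the unit cubes of the lattice with spacing $La$. For a site $b$ in the block $B$, let $m_b$ be the amplitude of the flat region between the smoothed stars $b^*$ and $B^*$. It is an operator on the state space $\bH_*$ of a star.

\begin{lemma}[Blocking]\label{lem:block}
As long as the torus has at least $L^3$ sites per side, there is a polynomial map $\R_a$ with $\Xi_{La}(\R_aK)=\Xi_a(K)$ and $\R_a0=0$, in the deformed as well as the undeformed theory. It commutes with translations by $L\mathbb Z^d$. There are constants $C_1,\Gamma_0\ge1$ such that for all $\Gamma\ge\Gamma_0$ and all $a$:
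\begin{enumerate}
\item[(i)] The $k$-linear part of $\R_a$ and its $g$-derivative have norm at most $C_1^k$.
\item[(ii)] Up to an operator of norm at most $C_1/\Gamma$, the linear part maps $K$ to the activity with value $\sum_{b\in B}m_bK(b^*)$ on each star $B^*$, and zero on other polymers.
\item[(iii)] Let $x$ be the centre of a block. If one argument of a multilinear part is supported on polymers containing the star of $x$, then so is its value.
\end{enumerate}
\end{lemma}

We need two classes of activities: translation invariant ones, and ones supported on polymers containing a given star $x^*$. In both cases the values on stars are described by a single vector in $\bH_*$. By (ii) and (A1), for large $\Gamma$ and small $a$ the linear part of $\R_a$ is close to
\[
\Lambda_{\rm bulk}=\sum_{b\in B}m_b\big|_{a=0},\qquad\text{respectively}\qquad\Lambda_{\rm pt}=m_0\big|_{a=0},
\]
extended by zero to the other polymers.

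Put $\rho=1/10$. Let $\iota_y:\bH\to\bH_*$ insert a vector on the sphere of radius $\rho$ about a point $y$ of the central cube of a star. Put $\iota=\iota_0$ and $\bar\iota=\int\iota_y\,\dd^dy$, with the integral over that cube.

\begin{lemma}[Spectrum]\label{lem:spec}
Let $E>0$ not be an eigenvalue of $\bD$. Let $(\Lambda,\vartheta)$ be $(\Lambda_{\rm bulk},L^{d-E})$ or $(\Lambda_{\rm pt},L^{-E})$. Then the spectrum of $\Lambda$ avoids the circle $|z|=\vartheta$. At $a=0$, each of $\iota$ and $\bar\iota$ maps $\bH_{<E}$ bijectively onto a complement of the spectral subspace belonging to $|z|<\vartheta$.
\end{lemma}

The next lemma is a finite version of the stable manifold theorem. It says that a finite number of parameters can be tuned so that the flow decays at rate $\vartheta$.

\begin{lemma}[Tuning]\label{lem:tune}
Let $\Lambda$ be a bounded operator on a Banach space $\B_*$ whose spectrum avoids the circle $|z|=\vartheta<1$. Let $\iota$ map a finite dimensional space $F$ bijectively onto a complement of the spectral subspace for $|z|<\vartheta$. Then there are $\epsilon_0,C>0$ with the following property.

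Let $\B_j=\B_*\oplus\B_j'$, $0\le j\le J$, be Banach spaces with the maximum norm, and extend $\Lambda$ by zero. Let $f:F\to\B_0$ and $f_j:\B_j\to\B_{j+1}$ satisfy $\|f(0)\|\le\mu$ and $\|f_j(0)\|\le\mu\vartheta^j$, and have Lipschitz constants at most $\epsilon_0$ on the balls of radius $C\mu$. Then there is $c\in F$ with $\|c\|\le C\mu$ such that the solution of
\[
k_0=\iota c+f(c),\qquad k_{j+1}=\Lambda k_j+f_j(k_j)
\]
obeys $\|k_j\|\le C\mu\vartheta^j$ for all $j\le J$. If the maps are affine, $c$ can be chosen to depend linearly on $f(0)$ and the $f_j(0)$.
\end{lemma}

We apply this with $\B_*=\bH_*$ and $F=\bH_{<E}$, both with their norms multiplied by $\Gamma^{3^d}$. The constants $\epsilon_0$ and $C$ then do not depend on $\Gamma$.

\subsection{A lattice model which does not feel the deformation}

We keep track of insertions at distinct sites $x_1,\dots,x_n$ by commuting variables $s_i$ with $s_i^2=0$. Activities now take values in polynomials in $g,s_1,\dots,s_n$. Their coefficients are denoted $K^I$, for $I\subset\{g,1,\dots,n\}$.

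\begin{prop}\label{prop:net}
Given $\Gamma$, $n$ and $\epsilon>0$, there are $\delta\in(0,1)$ and $C$ such that the following holds for all small $a$. For $c\in\bH$ with $\|c\|\le\delta$, and $\zeta_1,\dots,\zeta_n\in\bH$, there is an activity $K$ of the deformed theory with these properties:
\begin{enumerate}
\item[(a)] $\Xi_a(K)$ does not depend on $g$.
\item[(b)] $K^I$ depends, in a translation covariant way, only on $c$ and on the $x_i,\zeta_i$ with $i\in I$. It is linear in each of these $\zeta_i$, is supported on polymers containing each of these $x_i^*$, and obeys $\|K^I\|\le C\prod_{i\in I}\|\zeta_i\|$.
\item[(c)] $K^\emptyset=\iota c+f(c)$, where $\|f(0)\|\le\epsilon\delta$ and $f$ has Lipschitz constant at most $\epsilon$. Moreover $\|K^{i}-\iota\zeta_i\|\le\epsilon\|\zeta_i\|$.
\end{enumerate}
Here $\iota c$ is placed on every star, and $\iota\zeta_i$ on $x_i^*$ only.
\end{prop}

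\begin{proof}
We construct a manifold which can be cut into small pieces, use it to define a lattice model, and then expand this model about the flat doubled torus.

\begin{description}
\item[Surgery:] The unit cubes define a cell complex. Thicken its cells of dimension $k=0,\dots,d-2$ successively to $k$-handles. Take each generation of handles much thinner than the previous one, and stay within distance $1/4$ of the cells. For a subcomplex $S$ of the $(d-2)$-skeleton, let $M_S$ be the double of the complement of its handles. Thus $M_\emptyset=T\sqcup T^\op$.

Suppose that all proper faces of a $k$-cell $e\notin S$ lie in $S$. Then $M_{S\cup e}$ arises from $M_S$ by replacing the double of a neighbourhood of the handle,
\[
W_e\cong S^k\times D^{d-k},\qquad\text{by}\qquad W_e'\cong D^{k+1}\times S^{d-k-1}.
\]
Since $k\le d-2$, the manifold $W_e'$ is connected. By the thinness of the handles, the regions of two cells meet only if one cell is a face of the other. Likewise, the region of $e$ meets the part of the manifold lying over a cube only if $e$ is a face of that cube.

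Proceeding upwards in $k$, give $W_e'$ a smooth metric which agrees with that of $W_e$ near the boundary. Choose a small ball $u_e\subset W_e'$ which lies over the interior of a cube and avoids the regions of all higher cells. All these choices are made once and for all, invariantly under lattice translations.

Now let $S$ be the full $(d-2)$-skeleton. The $(d-1)$-cells, with the handles removed, are disjoint discs, and their doubles are \emph{closed} hypersurfaces in $M_S$. Cut along them. Remove also the balls $u_e$, and the balls of radius $\rho$ about each site in both sheets, which we call \emph{slots}. This leaves one piece $Q_b$ over each cube, and all pieces are translates of each other.

\item[The lattice model:] Let $\eta>0$. We choose vectors $v_e\in H(\partial u_e)$, again upwards in the dimension of $e$, such that at $g=0$
\begin{equation}\label{Re}
R_e:=Z_a(W_e'\setminus u_e)\,v_e-Z_a(W_e)\qquad\text{obeys}\qquad\|R_e\|\prod_{e'}\max(1,\|v_{e'}\|)\le\eta .
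\end{equation}
The product is over the proper faces $e'$ of $e$. By (A3) this can be achieved at $a=0$ with $\eta/2$ in place of $\eta$. By (A1), the same vectors then work for all small $a$. From now on $R_e$ denotes the same expression in the deformed theory.

Let $\Omega+g\Omega'$ be the doubled amplitude of a slot. Define a number $\mathcal N$ by contracting the \emph{undeformed} amplitudes $Z_a(Q_b)$ with each other, with the $v_e$, and with the slot vectors
\[
\omega_b=\Omega+c+\sum_{i:\,x_i=b}s_i\zeta_i .
\]
By construction, $\mathcal N$ does not depend on $g$.

\item[Expansion:] We write $\mathcal N$ as a gas in the deformed theory. First substitute
\[
Z_a(Q_b)=(Z_a+gZ_a')(Q_b)-gZ_a'(Q_b),\qquad\omega_b=(\Omega+g\Omega')+(\omega_b-\Omega-g\Omega'),
\]
and expand. Call the cube $b$, or the slot $b$, \emph{excited} if the last summand is chosen. The unexcited pieces and slots glue together to a deformed amplitude.

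Next go through the cells $e$ of dimension at most $d-2$, in order of decreasing dimension. If $e$ is a proper face of an excited cell or cube, call it \emph{frozen} and leave it alone. Otherwise all surgeries at cells containing $e$ have already been undone, so $W_e'\setminus u_e$ is intact. We then replace its amplitude, contracted with $v_e$, by the deformed amplitude of $W_e$ plus $R_e$. In the first term the surgery is undone. In the second we call $e$ excited.

The result is a sum over sets of excitations, whose only constraint is that no excited cell is a proper face of an excited cell or cube. Assign to an excited cube or slot its star. Assign to an excited cell the star of an adjacent cube, by a translation invariant rule. Outside the assigned stars the manifold is the flat doubled torus, and the constraint only relates excitations whose stars overlap.

Let $K(X)$ be the sum, over all allowed sets of excitations whose stars have union $X$, of the vector which they produce on $\partial X^+$. Then $\mathcal N=\Xi_a(K)$. This proves (a) and the algebraic statements in (b).

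\item[Bounds:] Each term of $K(X)$ is the amplitude of a manifold of bounded geometry and volume at most $C|X|$, contracted with the excitations and with the $v_e$ of the frozen cells. There are at most $C^{|X|}$ terms. A term with $k$ excitations has $|X|\le3^dk$. By (A2), there is therefore a constant $C_\Gamma$, independent of $\eta$, such that $\Gamma^{|X|}\|K^\emptyset(X)\|$ is bounded by the largest of the quantities
\[
C_\Gamma^{\,k}\;\eta^{\#\{\text{excited cells}\}}\;\|c\|^{\#\{\text{excited slots}\}}.
\]
We used \eqref{Re} to absorb the $v_e$. The terms consisting of one excited slot give $\iota c$. All others contain an excited cell or at least two excitations. The statements on $f$ follow if we choose first $\delta$ and then $\eta\le\delta$ small enough. The same argument, with one slot carrying $\zeta_i$, gives the bound on $K^i$.

In a general component $K^I$, at most $n+1$ excitations lack a small factor: those carrying a $\zeta_i$, and one on which $\partial_g$ acts. If $\partial_g$ acts on the surrounding amplitude instead, (A2) applies to it. This gives the bound in (b).\qedhere
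\end{description}
\end{proof}

\subsection{Variation of amplitudes}

In the next statement all vectors are inserted on spheres of radius $\rho a$.

\begin{prop}\label{prop:key}
Let $n$ and $M$ be given. For all small $a=L^{-N}$ there are a vector $\phi_a\in\bH$ and an operator $\beta_a$ on $\bH$, bounded uniformly in $a$, with the following property. Fix at most $n$ distinct points $x_i\in T$ with coordinates in $\mathbb Z[1/L]$, and let $T_a$ be the complement of the cubes of side $7a$ about them. Then for all $g$-independent $\psi_i\in\bH$ of norm at most one,
\begin{equation}\label{key}
\begin{split}
\partial_g\lla{\textstyle\prod_i}\psi_i(x_i)\rra&+a^{-d}\int_{T_a}\lla\phi_a(y){\textstyle\prod_i}\psi_i(x_i)\rra\,\dd^dy\\
&+\sum_i\lla(\beta_a\psi_i)(x_i){\textstyle\prod_{k\ne i}}\psi_k(x_k)\rra=O(a^M).
\end{split}
\end{equation}
The implied constant may depend on the points.
\end{prop}

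\begin{proof}
We compare the activity $K$ of proposition \ref{prop:net}, for $\zeta_i=\psi_i+c_i$, with a reference activity $\tilde K$. The latter is supported on stars, and is given by
\[
\tilde K(b^*)=g\,\bar\iota\phi+\sum_{i:\,x_i=b}s_i\,\iota(\psi_i+g\beta_i),
\]
where $\iota$ is taken in the deformed theory. The vectors $c,c_i,\phi,\beta_i$ will be tuned. Consider the coefficient of $g\prod_is_i$. In $\Xi_a(\tilde K)$ it is the left side of \eqref{key}, with $\phi_a=\phi$ and $\beta_a\psi_i=\beta_i$. In $\Xi_a(K)$ it is zero. So we have to show that the two gases differ by $O(a^M)$.

Let $K_j$ and $\tilde K_j$ be the activities after $j$ blocking steps, and put $\E_j=K_j-\tilde K_j$. Note that $\tilde K_j^\emptyset=0$.

\begin{description}
\item[Choice of constants:] Put $G=4C_1$ and $J=\lfloor N/2\rfloor$. Choose radii $\vartheta_0,\vartheta_1,\vartheta_2<1$, admissible in lemma \ref{lem:spec} for both operators, with
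\[
G\vartheta_0\le\vartheta_1,\qquad G^2\vartheta_1\le\vartheta_2 .
\]
How small $\vartheta_2$ has to be is specified at the end, in terms of $G$, $L$, $n$ and $M$ only. Let $\epsilon_0$ be the least of the corresponding constants in lemma \ref{lem:tune}. Choose $\Gamma\ge2\Gamma_0$ with $C_1/\Gamma\le\epsilon_0/4$. Then take $\epsilon$ in proposition \ref{prop:net} small, and finally $a$ small.

For $j\le J$ the lattice spacing is at most $a^{1/2}$. So for small $a$ the undeformed linear part of each of these steps is within $\epsilon_0/2$ of $\Lambda_{\rm bulk}$ or $\Lambda_{\rm pt}$. Also $\iota$ and $\bar\iota$ are as close as we like to their limits, and each $x_i$ is the centre of a block at each of these steps.

\item[The background:] Apply lemma \ref{lem:tune} with $(\Lambda_{\rm bulk},\vartheta_0)$ and $\mu=\epsilon\delta$. For small $\epsilon$, its hypotheses hold by proposition \ref{prop:net}(c) and lemma \ref{lem:block}(i). We obtain $c$ with $\|c\|\le\delta$ and
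\[
\|K_j^\emptyset\|\le C\epsilon\,\vartheta_0^{\,j}\qquad(j\le J).
\]
In the remaining steps this norm grows at most by a factor $G$ per step, so it stays small if $\vartheta_2$ is small. Hence the derivative $\dd\R$ of the undeformed blocking map at $K_j^\emptyset$ has norm at most $G/2$ throughout.

\item[The other components:] For $I\ne\emptyset$, the component $K^I_{j+1}$ is $\dd\R(K_j^\emptyset)K_j^I$ plus bounded multilinear expressions in the components $K_j^{I'}$ with $\emptyset\ne I'\subsetneq I$. For $I=\{g\}$ the additional term is $(\partial_g\R)(K_j^\emptyset)$. If the initial data are bounded, induction on $|I|$ gives
\begin{equation}\label{growth}
\|K^I_j\|+\|\tilde K_j^I\|\le C\,G^{|I|j}.
\end{equation}
Subtracting the two recursions, we get
\begin{equation}\label{diff}
\E^I_{j+1}=\mathcal L_j\,\E^I_j+h^I_j,\qquad\|h_j^I\|\le C\,G^{|I|j}\sum_{I'\subsetneq I}\|\E^{I'}_j\|.
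\end{equation}
There are two ways to do this. If we take $\mathcal L_j=\dd\R(0)$, the source $h^I_j$ does not involve $\tilde K^I_j$. If we take $\mathcal L_j=\dd\R(K_j^\emptyset)$, it does not involve $K^I_j$. We always use the form in which the source does not depend on the vector being tuned. Lemma \ref{lem:tune} is now applied three times, to affine maps.
\begin{itemize}
\item For $I=\{g\}$ the source is $O((G\vartheta_0)^j)$, and $\E_0^g=K^g-\bar\iota\phi$. Using $(\Lambda_{\rm bulk},\vartheta_1)$ we find a bounded $\phi$ with $\|\E^g_j\|\le C\vartheta_1^j$.
\item For $I=\{i\}$ the source is again $O((G\vartheta_0)^j)$. By proposition \ref{prop:net}(c), $\E^i_0$ is $\iota c_i$ plus a small linear function of $\psi_i+c_i$. Using $(\Lambda_{\rm pt},\vartheta_1)$ we find a bounded $c_i$ with $\|\E^i_j\|\le C\vartheta_1^j$.
\item For $I=\{g,i\}$ the source is $O((G^2\vartheta_1)^j)$, and $\E_0^I$ is $-\iota\beta_i$ plus a known bounded term. Using $(\Lambda_{\rm pt},\vartheta_2)$ we find a bounded $\beta_i$ with $\|\E_j^{I}\|\le C\vartheta_2^j$.
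\end{itemize}
These bounds hold for $j\le J$. The components with $I\subset\{g,i\}$ evolve independently of all others, and covariantly under translations. So $\phi$ does not depend on the insertions, and $\beta_i=\beta_a\psi_i$ for a bounded operator $\beta_a$ which does not depend on the points.

\item[The last steps:] A component involving two of the points is supported, at step $J$, on polymers with $|X|\ge C^{-1}L^{N/2}$. From this step on we replace the weight $\Gamma$ by $\Gamma/2$, for which lemma \ref{lem:block} still holds. By \eqref{growth}, the new norm of such a component is at most $CG^{(n+1)J}2^{-L^{N/2}/C}$. Hence $\|\E_J^I\|\le C\vartheta_2^J$ for \emph{all} $I$.

Continue blocking until the torus has $L^2$ sites per side. There the gas is a polynomial of bounded degree with bounded coefficients, by (A2). Using \eqref{growth} and \eqref{diff}, and induction on $|I|$, we find that every coefficient of $\Xi_a(K)-\Xi_a(\tilde K)$ is at most
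\[
C\,G^{\,qN}\,\vartheta_2^{\,J},
\]
where $q$ depends only on $n$. Since $G$ does not depend on $\vartheta_2$, this is $O(L^{-MN})$ if $\vartheta_2$ was chosen small enough.\qedhere
\end{description}
\end{proof}

\subsection{Variation of correlation functions}

\begin{proof}[Proof of theorem \ref{thm1}]
Extend the basis $\O_A$ to the deformed theory in any way, by lemma \ref{lem:fields}. Let $I(\V)$ denote the integral in \eqref{eq:thm1}. We look for $\V\in\F_d$ and fields $\nabla_A\in\F_{[A]}$ such that
\begin{equation}\label{system}
\partial_g\Big\langle\prod_i\O_{A_i}(x_i)\Big\rangle=-I(\V)+\sum_i\Big\langle\nabla_{A_i}(x_i)\prod_{k\ne i}\O_{A_k}(x_k)\Big\rangle .
\end{equation}
The theorem then follows on replacing $\O_A$ by $\O_A-g\nabla_A$. By continuity it suffices to consider points with coordinates in $\mathbb Z[1/L]$.

Each choice of labels and points makes \eqref{system} one linear equation in finitely many of the unknown coordinates of $\V$ and the $\nabla_A$. Such a system is solvable if each finite subsystem is. A finite linear system is solvable if it can be solved with arbitrarily small error, since the range of a matrix is closed. So we fix finitely many equations and construct approximate solutions.

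Let $\gamma$ be the least of the exponents in lemma \ref{lem:fields} for $\Delta=d$ and for the finitely many $\Delta=[A]$ that occur. Let $0<\kappa<\min(\gamma,1)/4$. By a \emph{local term} we mean a term of the form of the last sum in \eqref{system}, with fields $\nabla_A\in\F_{[A]}$ that depend only on $A$ and $a$.

\begin{description}
\item[Removing the second sheet:] Apply proposition \ref{prop:key}, with $M$ large, to the vectors $\psi_i=\O_{A_i}(\rho a)\otimes\mathbf 1(\rho a)$ at $g=0$. Their norms are $O(a^{-[A_i]-\kappa})$. The same bound holds for the $g$-derivatives of these vectors, and their contribution has the same form as the last sum in \eqref{key}.

In each term the second sheet carries at most one vector other than the identity. It acts on this vector by a functional which does not depend on the position, and has norm $O(a^{-\kappa})$ by \eqref{f3}. Dividing by $Z(T^\op)=Z(T)\neq0$, we obtain
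\begin{equation}\label{single}
\begin{split}
\partial_g\big\langle{\textstyle\prod_i}\O_{A_i}\big\rangle={}&-\int_{T_a}\big\langle\varphi(y){\textstyle\prod_i}\O_{A_i}\big\rangle\,\dd^dy+\sum_i\big\langle b_{A_i}(x_i){\textstyle\prod_{k\neq i}}\O_{A_k}\big\rangle\\
&-\frac{Z'(T^\op)}{Z(T)}\big\langle{\textstyle\prod_i}\O_{A_i}\big\rangle+o(1).
\end{split}
\end{equation}
Here $\varphi,b_A\in H$ are inserted at radius $\rho a$, and
\[
\|\varphi\|\le Ca^{-d-\kappa},\qquad\|b_A\|\le Ca^{-[A]-2\kappa}.
\]

\item[Replacing vectors by fields:] The third term of \eqref{single} is $-I(\V)$ plus a local term, for $\V$ a multiple of the identity. In the second term we replace $b_A$ by the field $p_{[A]}b_A$. By \eqref{f1} the error is $O(a^{\gamma-2\kappa})$.

For the first term put $\V_a=p_d\,\varphi\in\F_d$ and $\xi=\varphi-\V_a(\rho a)$. By \eqref{f2} and \eqref{f1},
\[
\|\V_a(r)\|\le Cr^{-d-\kappa}\quad(r\le Ca),\qquad\|U(r,\rho a)\xi\|\le Ca^{\gamma-\kappa}r^{-d-\gamma}\quad(r\ge2\rho a).
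\]
The integral of $\V_a$ over $T_a$ differs from $I(\V_a)$ by a local term and by the integrals of the remainder \eqref{rem} over the omitted cubes. The latter are bounded by
\[
C\int_0^{Ca}r^{-d-\kappa}\,r^{\gamma-\kappa}\,r^{d-1}\,\dd r=O(a^{\gamma-2\kappa}).
\]
The integral of $\xi$ outside fixed small neighbourhoods of the $x_i$ is $O(a^{\gamma-\kappa})$. Inside them we apply \eqref{rem} again. This gives a local term and an error bounded by
\[
C\int_a^1a^{\gamma-\kappa}r^{-d-\gamma}\,r^{\gamma-\kappa}\,r^{d-1}\,\dd r=O(a^{\gamma-2\kappa}).
\]
\end{description}
Thus the chosen equations \eqref{system} can be solved with an error that tends to zero with $a$. This completes the proof.
\end{proof}

\begin{rem}
The field $\V$ is not claimed to be unique, and for a massive theory we have not shown that it is independent of the size of the torus. The statement of theorem \ref{thm2} does not refer to a torus.
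\end{rem}

\section{Scale invariant deformations}\label{sec:cft}

Assume now that $Z(aM)$ and $Z'(aM)$ do not depend on $a$ for flat $M$. Then the operators $U+gU'$ form a semigroup. We take the basis $\O_A$ from the ranges of its spectral projections, which commute with rotations. On the fields of dimension $\Delta$ the semigroup acts by $(r/r')^\Delta\big(1+g\,D'\log(r/r')\big)$, for some matrix $D'$.

The coefficients $\C^B_{A_1\dots A_n}(\vec x)$ are the components, in this basis, of the vector produced by the fields on a sphere about $x_n$. At $g=0$ they are homogeneous in $\vec x$ of degree $[B]-\sum_i[A_i]$. Their $g$-derivatives have the same degree, up to a logarithm.

We write $\fp\int$ for the Hadamard finite part. It is obtained by omitting balls of radius $r$ about the singular points, and on $\mathbb R^d$ also the region $|y-x_n|>1/r$. One then discards nonzero powers of $r$ and $\log r$, and lets $r\to0$.

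\begin{proof}[Proof of theorem \ref{thm2}]
In \eqref{system} we may replace $I(\V)$ by the finite part of the unsubtracted integral, at the price of changing the fields $\nabla_A\in\F_{[A]}$. We pass from there to OPE coefficients by shrinking the configuration of points.

\begin{description}
\item[Short distance limit:] Put $x_n=0$ and $\sigma=\sum_i[A_i]$, and fix a large $E$. For small $t>0$ let
\[
\Psi=\prod_i\O_{A_i}(tx_i),\qquad\Psi_>=\Psi-\sum_{[C]<E}\C^C_{A_1\dots A_n}(t\vec x)\,\O_C(0).
\]
Let $\omega(\cdot)=\langle\O_{A_0}(x_0)\,\cdot\,\rangle$, with a spectator field at a fixed point $x_0\neq0$. Call a term \emph{negligible} if it is $O(t^{E-d-\sigma-1})$.

On a sphere of radius $s\ge Ct$, the vector $\Psi_>$ has norm $O(t^{-\sigma}(t/s)^E)$. On a fixed sphere its $g$-derivative obeys the same bound up to a logarithm. Apply \eqref{system} to $\omega(\Psi)$ and to each $\omega(\O_C)$, and subtract. Up to negligible terms, the result is
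\begin{equation}\label{sub}
\sum_{[B]<E}\partial_g\C^B_{A_1\dots A_n}\,\omega(\O_B)=-\fp\!\int_T\omega\big(\V(y)\Psi_>\big)\,\dd^dy+\omega(\nabla\Psi)-\sum_{[C]<E}\C^C_{A_1\dots A_n}\,\omega(\nabla_C).
\end{equation}
Here $\nabla\Psi$ is the sum over $i$ of $\Psi$ with $\O_{A_i}$ replaced by $\nabla_{A_i}$.

The part of the integral outside a fixed small ball about $0$ is negligible. Inside it, expand $\V(y)\Psi_>$ in fields $\O_B(0)$. The components with $[B]\ge E-d$ contribute $O(t^{E-d-\sigma})$ from each dyadic shell $Ct\le|y|\lesssim1$. From the region $|y|\le Ct$ they contribute the same amount up to a logarithm. So they are negligible.

For $[B]<E-d$, the coefficient of $\O_B$ is
\[
\C^B_{\V A_1\dots A_n}(y,t\vec x)-\sum_{[C]<E}\C^C_{A_1\dots A_n}(t\vec x)\,\C^B_{\V C}(y,0).
\]
For $|y|$ bounded below it is $O(t^{E-\sigma}|y|^{[B]-E})$. We may therefore extend its integral to $\mathbb R^d$ with a negligible error. The second term then drops out, because the finite part of a homogeneous function vanishes.

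\item[Comparison of coefficients:] By (A3), applied to the torus minus a ball, and since fields are dense in $H$, the functionals $\omega$ separate the finite dimensional space $\F_E$. So \eqref{sub} holds, up to negligible terms, for the coefficient of each $\O_B$ with $[B]<E-d$.

Each such identity is a finite sum of terms $t^\alpha$ and $t^\alpha\log t$. For $E>[B]+d+1$, the terms with $\alpha=[B]-\sigma$ must cancel exactly. A component of $\V$ of dimension $\Delta$ contributes at $\alpha=[B]-\sigma+d-\Delta$, so only the part of dimension $d$ enters. We call this part $\V$ from now on. For the same reason, only the part $\sum_{[C]=[A]}\nabla_A^C\O_C$ of $\nabla_A$ enters. Thus
\begin{equation}\label{fpform}
\partial_g\C^B_{A_1\dots A_n}=-\fp\!\int_{\mathbb R^d}\C^B_{\V A_1\dots A_n}\,\dd^dy+\sum_{i,C}\nabla_{A_i}^C\,\C^B_{A_1\dots C\dots A_n}-\sum_C\C^C_{A_1\dots A_n}\nabla_C^B .
\end{equation}

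\item[Normal form:] Equation \eqref{fpform} is linear in $(\V,\nabla)$, and the coefficients are covariant under rotations. Averaging over $SO(d)$ makes $\V$ a scalar. By Gauss' theorem, a total derivative $\partial_\mu\mathcal W^\mu$ in $\V$ contributes only terms of the same form as the last two. The corresponding matrix is the flux of $\mathcal W$ through the unit sphere, taken between fields of equal dimension. So we may take $\V$ primary. The last two terms are then removed by the change of basis $\O_A\to\O_A-g\sum_C\nabla^C_A\O_C$.

Finally, each subtraction term in \eqref{eq:thm2} has zero finite part. It is either a homogeneous function of degree different from $-d$, or one of degree $-d$ cut off at unit distance. These terms are precisely the non-integrable ones in the expansions of $\C^B_{\V A_1\dots A_n}$ at $y=x_i$ and at $y=\infty$. Hence the integral in \eqref{eq:thm2} converges absolutely and equals the finite part in \eqref{fpform}.\qedhere
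\end{description}
\end{proof}

\begin{cor}\label{cor}
Consider a scale invariant deformation of a CFT in dimension $d\ge2$, satisfying \textup{(A1)--(A3)}. Either the CFT contains a nonzero scalar primary field of dimension $d$, or there is a basis of fields in which no OPE coefficient changes to first order.
\end{cor}

\paragraph{Example: the variation of a dimension.}
Let $\O$ be a scalar primary of dimension $\Delta$, with unit two-point function, and suppose that no other field has this dimension. Conformal invariance gives
\[
\C^{\mathbf 1}_{\V\O\O}(y,x,0)=\lambda\,|x|^{d-2\Delta}\,|y|^{-d}\,|y-x|^{-d}.
\]
The finite part of its integral is $\lambda|x|^{-2\Delta}\big(2|S^{d-1}|\log|x|+\mathrm{const}\big)$. On the left side of \eqref{eq:thm2}, the logarithmic term is $-2\,\partial_g\Delta\,|x|^{-2\Delta}\log|x|$. Hence
\[
\partial_g\Delta=|S^{d-1}|\,\lambda .
\]
This is the familiar first order formula of conformal perturbation theory, see e.g.\ \cite{Behan}. Here it holds without the deformation having been defined by $\V$.

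\section{Conclusions and outlook}

For theories obeying the gluing law and (A1)--(A3), we have shown in every dimension that each first order deformation is generated by a local field. For conformal theories, the deformation formula of \cite{HH} is then an exact consequence of the axioms, and the field it contains is marginal.

Three questions remain open. The first is to admit fixed points with flat directions, which would require large field estimates in place of (A2). The second is to weaken (A3) so as to admit higher-form symmetries. Together with the inclusion of fermions, these two steps are needed for most supersymmetric gauge theories. The third is the converse problem raised in \cite{HH}, namely to construct a theory by integrating the equation.

\appendix

\section{Derivation of the bounds}\label{app}

\subsection{Local fields}

\begin{proof}[Proof of lemma \ref{lem:fields}]
We use the roughness theorem for discrete exponential dichotomies \cite[\S7.6]{Henry}. Suppose that a bounded operator has no spectrum on the unit circle. Then every two-sided sequence of operators uniformly close enough to it admits invariant, uniformly bounded projections. The evolution contracts exponentially forwards on one part, and is invertible and contracts exponentially backwards on the other. The rates and the projections are as close as we like to the unperturbed ones.

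By (A1), $U(2r,r)\to2^{-D}$ as $r\to0$. Choose $E>\Delta$ such that $D$ has no eigenvalue in $(\Delta,E]$. Apply the theorem to the operators $2^EU(2r,r)$ for dyadic $r<r_\Delta$, continued by the constant $2^{E-D}$ for larger $r$. We obtain projections whose rank is the number of eigenvalues of $D$ in $[0,\Delta]$. Their ranges consist of the values of the fields which are $O(r^{-E})$, and on their kernels \eqref{f1} holds. This defines $p_\Delta$ at dyadic radii. Intermediate radii are reached by annuli of bounded geometry, using (A2).

By restricting to smaller radii we can improve the backward exponent to $\Delta+\kappa$, for any $\kappa>0$. This does not change the space of fields, so that space is $\F_\Delta$, and \eqref{f2} holds. The same argument with $E=-\kappa$ gives \eqref{f3}.

An extension $\O+g\O'$ of $\O\in\F_\Delta$ has to solve
\[
\O'(2r)=U(2r,r)\O'(r)+U'(2r,r)\O(r).
\]
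By (A2) the source is $O(r^{-\Delta-\kappa})$. Sum its components in the kernels of the projections forwards from $r=0$, and those in the ranges backwards from $r_\Delta$. By \eqref{f1} and \eqref{f2}, the resulting solution is $O(r^{-\Delta-\kappa})$ for every $\kappa>0$.
\end{proof}

\subsection{The blocking map}

\begin{proof}[Proof of lemma \ref{lem:block}]
To each polymer $X$ we assign a polymer $\hat X\supset X$ of the coarse lattice. If $X$ has diameter at most $L/4$, call it \emph{small}. In that case select one of its cubes by a translation covariant rule, the central one if $X$ is a star. Let $\hat X$ be the star of the block containing this cube.

Otherwise let $\hat X$ be the union of the stars of all blocks which contain a cube of $X$. A connected set of diameter larger than $L/4$ meets at most $C_d|X|/L$ blocks. So in this case $|\hat X|\le|X|/2$, if $L$ is large. Here $|\hat X|$ counts blocks.

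Define
\[
(\R_aK)(Y)=\sum_{\substack{\{X_1,\dots,X_k\}\ \mathrm{disjoint}\\ \hat X_1\cup\dots\cup\hat X_k=Y}}m_{Y;X_1\dots X_k}\big(K(X_1)\otimes\dots\otimes K(X_k)\big),
\]
where $m_{Y;X_1\dots X_k}$ is the doubled amplitude of the flat region between the $X_i^+$ and the smoothed coarse polymer $Y^+$. Group the polymers in each term of $\Xi_a(K)$ according to the connected components of $\bigcup_i\hat X_i$. Polymers inside different components are automatically disjoint, so the gluing law gives $\Xi_a(K)=\Xi_{La}(\R_aK)$.

For large $L$ these regions have bounded geometry, and volume at most $C|Y|$. A family of disjoint polymers is determined by its union, so the sum has at most $2^{L^d|Y|}$ terms. By (A2) there is thus a constant $C_2\geq1$, independent of $\Gamma$, which bounds the sum of the norms of the maps $m$ and of their $g$-derivatives by $C_2^{|Y|}$.

Since $|Y|\le\sum_i|\hat X_i|$, the norm of the $k$-linear part is at most the $k$-th power of the supremum over $X$ of
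\[
(C_2\Gamma)^{|\hat X|}\,\Gamma^{-|X|}.
\]
For a star this quantity is $C_2^{3^d}$. For any other small polymer we have $|X|>3^d=|\hat X|$, so it is at most $C_2^{3^d}/\Gamma$. For the remaining polymers it is at most $(C_2/\Gamma)^{|\hat X|}$. This proves (i) and (ii), with $\Gamma_0=C_2$ and $C_1=C_2^{3^d}$.

For (iii), note that a small polymer containing the centre $x$ of a block lies inside that block. So whether or not $X$ is small, $X\supset x^*$ implies that $\hat X$ contains the coarse star of $x$.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:spec}]
We work at $a=0$. Embed the smoothed star in the ball of radius $R=2\sqrt d$, project onto $\bH_{<E}$, and apply $R^{\bD}$. This defines a map $\pi:\bH_*\to\bH_{<E}$. By (A1), with all operators truncated to $\bH_{<E}$,
\[
\pi\,\iota_y=e^{y\cdot\bP}\rho^{\bD},\qquad\pi\,m_b=L^{-\bD}e^{b\cdot\bP}\,\pi .
\]
As $\bP$ raises dimensions, $\pi\iota$ and $\pi\bar\iota$ are triangular and invertible on $\bH_{<E}$. The kernel of $\pi$ is invariant under every $m_b$. On the quotient by this kernel, $\Lambda_{\rm bulk}$ and $\Lambda_{\rm pt}$ are triangular, with eigenvalues $L^{d-\Delta}$ and $L^{-\Delta}$ respectively. Here $\Delta$ runs over the eigenvalues of $\bD$ below $E$. So these spectra lie outside the circle $|z|=\vartheta$.

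A product of $j$ maps $m_b$ embeds a unit star, centred at some site $y$, into a star of $L^j$ times its size. For large $j$ it factors through the annulus about $y$ with radii $R$ and $L^j/2$. The remaining factors are uniformly bounded by (A2). On $\ker\pi$ its norm is therefore at most $CL^{-jE'}$, where $E'>E$ is the next eigenvalue of $\bD$.

The power $\Lambda_{\rm bulk}^j$ is a sum of $L^{jd}$ such products, and $\Lambda_{\rm pt}^j$ is a single one. So on $\ker\pi$ both spectra lie inside the circle, and $\ker\pi$ is the corresponding spectral subspace.
\end{proof}

\subsection{Tuning}

\begin{proof}[Proof of lemma \ref{lem:tune}]
Let $Q$ be the spectral projection of $\Lambda$ for $|z|>\vartheta$, extended by zero to $\B_j'$. Consider first the linear problem
\[
k_0=\iota c+h,\qquad k_{j+1}=\Lambda k_j+h_j,\qquad Qk_J=0,
\]
with given sources. Its solution is
\[
Qk_j=-\sum_{l=j}^{J-1}\Lambda^{j-l-1}Qh_l,\qquad(1-Q)k_j=\Lambda^j(1-Q)k_0+\sum_{l=0}^{j-1}\Lambda^{j-l-1}(1-Q)h_l .
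\]
The first formula at $j=0$ determines $c$, because $Q\iota$ is invertible. Since the spectrum avoids the circle, summing geometric series gives
\[
\|c\|+\sup_j\vartheta^{-j}\|k_j\|\le C_0\Big(\|h\|+\sup_j\vartheta^{-j}\|h_j\|\Big),
\]
with $C_0$ independent of $J$. Now substitute $h=f(c)$ and $h_j=f_j(k_j)$. For $\epsilon_0=1/(2C_0)$ this defines a contraction of the ball of radius $4C_0\mu$, in the norm on the left side. Its fixed point is the required solution. For affine maps, the fixed point is given by a Neumann series and is linear in the sources.
\end{proof}

\end{document}
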